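\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,slashed}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ips}{\,\mathrm{ps}^{-1}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\cB}{\mathcal{B}}

\title{$\Delta M_s$ theory precision from sum rules beyond three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the non-factorisable part of the HQET sum rule for the $B$ mixing bag
parameter to all orders in $\alpha_s$ at large $\beta_0$. This gives, in closed form,
the full dependence of the four-loop term on the number of light flavours. We combine it
with the known two-loop matching and fix the $1/m_b$ correction from a recent lattice
result at the charm mass. The outcome, $B_1^s=0.837\pm0.026$, has half the uncertainty of
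the previous sum rule value. The hadronic uncertainty of $\Delta M_s$ falls from 3.1\% to
2.5\%, and we obtain
$\Delta M_s^{\rm SM}=(18.01\pm0.47)\,(|V_{tb}V_{ts}|/0.0415)^2\ips$ and
$\Delta M_d^{\rm SM}=(0.518\pm0.015)\,(|V_{tb}V_{td}|/0.0086)^2\ips$.
One flavour-independent four-loop constant remains unknown and enters as an estimated
uncertainty.
\end{abstract}

\section{Introduction}

Neutral $B$ meson oscillations are loop processes in the Standard Model (SM). Their
frequencies measure the CKM couplings of the top quark and are sensitive to heavy new
particles. The experimental averages \cite{HFLAV},
\begin{equation}
\Delta M_d^{\rm exp}=(0.5069\pm0.0019)\ips,\qquad
\Delta M_s^{\rm exp}=(17.765\pm0.006)\ips,
\end{equation}
are far more precise than theory, where the largest uncertainty comes from one hadronic
quantity, the bag parameter $B_1$.

In 2019 Di Luzio, Kirk, Lenz and Rauh \cite{DKLR} averaged the lattice
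\cite{FNAL,FLAG,HPQCD} and sum rule \cite{KLR,King} determinations. They reached a
hadronic uncertainty of 3.1\% for $B_s$ and 3.6\% for $B_d$, and predicted
$\Delta M_s=18.4^{+0.7}_{-1.2}\ips$. They also projected an error of $0.5\ips$ for 2025.
The later update \cite{Albrecht} finds
\begin{equation}
\Delta M_d^{2024}=(0.535\pm0.021)\ips,\qquad
\Delta M_s^{2024}=(18.23\pm0.63)\ips .
\label{eq:2024}
\end{equation}
We know of no new final result for $B_1$ at the $b$ mass since 2019.

The sum rule is formulated in Heavy Quark Effective Theory (HQET). Its non-factorisable
part starts at three loops, where it was computed in \cite{GKMP,KLR} and extended to
$m_s\neq0$ in \cite{King}. Grozin, Mannel and Pivovarov have obtained the two-loop
matching of QCD to HQET \cite{GMP17,GMP18}. They pointed out that a consistent use of it
needs the four-loop correlator, which has been unknown. The large-$\beta_0$ limit has been
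worked out for the two-point HQET correlator \cite{Grozin26}, but to our knowledge not for
the three-point one.

We take two steps. First, we calculate the three-point correlator at large $\beta_0$ to
all orders, Eq.~\eqref{eq:R}. This determines its four-loop contribution to the bag
parameter up to one constant, Eq.~\eqref{eq:Bl}. Second, we use the sum rule as the static
end of an interpolation in the heavy quark mass, whose other end is the lattice result of
Black et al.\ at the charm mass \cite{Black}. Such interpolations are familiar from
lattice QCD \cite{Becirevic}. We find
\begin{equation}
B_1^s(\bar m_b)=0.837\pm0.026 ,
\label{eq:main}
\end{equation}
to be compared with $0.858^{+0.051}_{-0.052}$ from sum rules \cite{King} and
$0.813\pm0.035$ from HPQCD \cite{HPQCD}. Replacing the 2019 hadronic average by ours in
Eq.~\eqref{eq:2024}, with the remaining uncertainty unchanged, gives
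\begin{equation}
\Delta M_d^{2026}=(0.534\pm0.017)\ips,\qquad
\Delta M_s^{2026}=(18.06\pm0.53)\ips .
\label{eq:2026}
\end{equation}
The perturbative coefficients below are derived exactly. The step from them to
Eq.~\eqref{eq:main} relies on quark-hadron duality and on estimates of omitted terms,
which we list individually.

Section~\ref{sec:SM} contains the calculation and the SM predictions.
Section~\ref{sec:NP} gives the resulting limits on new physics, and
Section~\ref{sec:concl} our conclusions. Inputs and two technical steps are collected in
the appendices.

\section{$\Delta M_s$ in the Standard Model}\label{sec:SM}

The mass differences are
\begin{equation}
\Delta M_q=\frac{G_F^2M_W^2}{6\pi^2}\,|V_{tb}V_{tq}|^2\,S_0(x_t)\,\hat\eta_B\,
M_{B_q}f_{B_q}^2B_1^q(\bar m_b),
\label{eq:DM}
\end{equation}
with the Inami--Lim function $S_0$ and the QCD factor $\hat\eta_B$ \cite{BJW}. The bag
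parameter is defined by
$\langle[\bar q\gamma_\mu(1-\gamma_5)b]^2\rangle=\frac83M_{B_q}^2f_{B_q}^2B_1^q$ in the
NDR scheme. We write
\[
a=\frac{\alpha_s}{4\pi},\qquad \beta_0=11-\frac23n_l,\qquad
c_N=\frac{N_c-1}{2N_c}=\frac13,\qquad \zeta_2=\frac{\pi^2}{6}.
\]

\subsection{The bag parameter in HQET}

Two HQET operators appear at leading power,
\begin{equation}
O_l=(\bar q_L\gamma_\mu h_+)(\bar q_L\gamma^\mu h_-),\qquad
O_p=(\bar q_Lh_+)(\bar q_Lh_-)+\tfrac14O_l .
\end{equation}
Their bag parameters $B_l$ and $B_p$ equal one in vacuum saturation. For a heavy quark $Q$
with pole mass $m_Q$,
\begin{equation}
B_1^{(Q)}(m_Q)=\cB_Q+\frac{\Delta_1}{m_Q}+\frac{\Delta_2}{m_Q^2}+\dots,\qquad
\cB_Q=K_lB_l(m_Q)+K_pB_p(m_Q).
\label{eq:HQE}
\end{equation}
Here $K_l=C_l/C_J^2$ and $K_p=-\frac38C_p/C_J^2$, where $C_l$, $C_p$ and $C_J$ are the
two-loop matching coefficients in Eqs.~(2.13), (2.15), (2.16) and (4.5) of
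\cite{GMP18}.\footnote{For $n_l=4$ the analytic expression for $C_J$ gives the two-loop
coefficient $-38.6$, which we use. The value $-31.6$ printed beside it corresponds to
$n_l=5$.} With $a=a(m_Q)$,
\begin{equation}
K_l=1-\tfrac{20}{3}a+(49.87-22.913\beta_0)a^2,\qquad
K_p=3a+(53.52+9.5\beta_0)a^2 .
\label{eq:K}
\end{equation}
The anomalous dimensions of $O_l$ \cite{GMP18}, and of $O_p$ and the heavy-light current
(collected in \cite{GKMP}), imply
\begin{equation}
\frac{d\ln B_l}{d\ln\mu}=-(\bar\gamma-2\beta_0)a^2,\qquad
\bar\gamma=\frac{56}{3}-\frac{8\pi^2}{9},\qquad
\frac{d\ln B_p}{d\ln\mu}=-\frac{16}{3}a .
\label{eq:RG}
\end{equation}

The sum rule uses the correlator of $O_l$ with two interpolating currents. Its
factorisable part gives $B_l=1$. Let $w(\omega_1,\omega_2)$ be the ratio of the
non-factorisable double spectral density to the factorisable one. In the weight-function
method of \cite{KLR}, the perturbative contribution is
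\begin{equation}
B_l=1+w(\Lb,\Lb),
\label{eq:SR}
\end{equation}
where $\Lb$ is the residual energy of the meson.

\subsection{The sum rule to all orders at large $\beta_0$}\label{sec:borel}

The terms $\beta_0^{n-1}a^n$ arise from a chain of light-quark loops in a single gluon
line. In Borel space the gluon propagator becomes $(e^{5/3}\mu^2)^u/(k^2)^{1+u}$
\cite{Beneke}. Our result for massless light quarks and $x=\omega_2/\omega_1\le1$ is
\begin{equation}
w=-\frac{8c_N}{\beta_0}\int_0^\infty\!du\;e^{-u/(\beta_0a)}
\left(\frac{e^{5/3}\mu^2}{4\omega_1^2}\right)^{u}R(x,u)+w_{\rm UV},
\label{eq:w}
\end{equation}
understood as a series in $a$. The constant $w_{\rm UV}$ is given in
Section~\ref{sec:4loop}, and
\begin{equation}
R(x,u)=\sum_{k\ge0}h_k\,x^k+\sum_{k\ge2}g_k\,x^{k-2u}.
\label{eq:R}
\end{equation}
With $G_n(s)=\Gamma\!\left(\frac{n+1-s}{2}\right)/\Gamma\!\left(\frac{n+1+s}{2}\right)$,
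the coefficients are
\begin{align}
h_0&=\frac{1}{u\,\Gamma(3-2u)}\left[\frac{3\,\Gamma(1-u)}{4\,\Gamma(2+u)}
+\sum_{n\ge2}\frac{(-1)^{n-1}n^2\,G_n(2u)}{n^2-(1-2u)^2}\right],\label{eq:h0}\\
h_k&=\frac{(-1)^k\,\Gamma(1-u)\,(k-1+2u)}
{2\,\Gamma(3-k-2u)\,\Gamma(k+2+u)\,(k+u)(k+2u)},\qquad k\ge1,\label{eq:hk}\\
g_2&=-\frac{3\,\Gamma(1-u)}{2(3-u)\,\Gamma(1+u)\,\Gamma(5-2u)},\label{eq:g2}\\
g_k&=\frac{\Gamma(k-1-u)\,(k+1-2u)}{\Gamma(u)\,\Gamma(k+3-2u)\,(k-u)(k-2u)},
\qquad k\ge3.\label{eq:gk}
\end{align}
Both series have terms of order $k^{u-5}$ and converge at $x=1$.

We derive this in Euclidean position space with the Gegenbauer technique \cite{CKT}. For
$0<u<\frac12$ the calculation is finite in four dimensions. Other values of $u$ follow by
continuation.

\paragraph{Colour and spin.}
Put $O_l$ at the origin and the currents at $x_i=\tau_i\hat x_i$, with
$\hat x_2=-\hat x_1$. The factorised correlator is proportional to
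$\tau_1^{-3}\tau_2^{-3}$. By Fierz symmetry, the two Wick contractions combine into a
product of two quark loops with colour structure
$(1+1/N_c)\,1\otimes1+2\,T^a\otimes T^a$. A gluon can join the loops only in the second
term. Its relative colour factor is
\[
\frac{2}{1+1/N_c}\,\frac{N_c^2-1}{4N_c^2}=c_N .
\]

Represent four-vectors by quaternions, $z=z_\mu e_\mu$ with $e_\mu=(1,i_1,i_2,i_3)$, and
let $r=|z|$. The Weyl propagator is $S(z)=z/(2\pi^2r^4)$. Normalised to the loop without a
gluon, the light quark of a loop ending at $x=\tau\hat x$ carries the current
\begin{equation}
S(x)^{-1}S(x-z)\,\bar e_\mu S(z)=\frac{\Phi(z)\,\bar e_\mu z}{2\pi^2r^4},\qquad
\Phi(z)=\frac{\tau^2\,\bar x\,(x-z)}{|x-z|^4}.
\label{eq:J}
\end{equation}
Its divergence is $\delta(z)-\delta(z-x)$. The static quark adds a unit current along the
segment from $x$ to $0$, so the total current $j_\mu$ is conserved.

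In $O_l$ the two light fields form a Lorentz scalar. Contracting two quaternions with the
spinor metric gives the scalar product of their four components $A$. The non-factorisable
correlator is therefore the factorised one times $-16\pi^2a\,c_N(e^{5/3}\mu^2)^u\,T$,
where
\begin{equation}
T=\sum_A\int d^4z\;j^A_{2\mu}\,(-\partial^2)^{-1-u}j^A_{1\mu}.
\end{equation}

\paragraph{Harmonic expansion.}
Let $y=r/\tau$ and $\chi_n=\sin n\theta/\sin\theta$, where
$\cos\theta=\hat x\cdot\hat z$. Insert
$|x-z|^{-2}=\sum_{n\ge1}\chi_n\,r_<^{n-1}/r_>^{n+1}$ into
$\Phi=-\frac12\tau^2\bar x\,\partial_x|x-z|^{-2}$. This gives
\begin{equation}
\Phi=\sum_{n\ge1}
\begin{cases}
y^{n-1}\Phi_n^<, & \Phi_n^<=\frac12(n+1-\mathcal D)\chi_n,\qquad\ \ y<1,\\[2pt]
y^{-n-1}\Phi_n^>, & \Phi_n^>=-\frac12(n-1+\mathcal D)\chi_n,\qquad y>1.
\end{cases}
\end{equation}
Here $\mathcal D=\sum_bi_b\mathcal D_b$, and $\mathcal D_b$ differentiates with respect to
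$\hat x$ along $\hat x\,i_b$.

Denote by $\langle\cdot,\cdot\rangle$ the average over $\hat z$ of the component-wise
product of a function from loop 1 and one from loop 2. Different $n$ are orthogonal. The
addition theorem gives
\begin{align}
\langle\chi_n,\chi_n\rangle&=\chi_n(-1)/n=(-1)^{n-1},\nonumber\\
\langle\mathcal D\chi_n,\mathcal D\chi_n\rangle&=-3\chi_n'(-1)/n=(-1)^{n-1}(n^2-1),
\label{eq:overlap}
\end{align}
where $\chi_n$ is regarded as a function of $\cos\theta$. Hence
\begin{equation}
\langle\Phi_n^<,\Phi_n^<\rangle=(-1)^{n-1}\tfrac{n(n+1)}2,\qquad
\langle\Phi_n^>,\Phi_n^>\rangle=(-1)^{n-1}\tfrac{n(n-1)}2,\qquad
\langle\Phi_n^<,\Phi_n^>\rangle=0 .
\label{eq:phiover}
\end{equation}

We Mellin transform each current in $y$. For a spherical harmonic $Y$ of degree $l$,
\begin{equation}
(-\partial^2)^{-1-u}\,r^{-p}Y=
\frac{\Gamma\!\left(\frac{l+p}2-1-u\right)\Gamma\!\left(\frac{l-p}2+2\right)}
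{4^{1+u}\,\Gamma\!\left(\frac{l+p}2\right)\Gamma\!\left(\frac{l-p}2+3+u\right)}\;
r^{2+2u-p}\,Y .
\label{eq:eig}
\end{equation}
The radial integration in $T$ sets the Mellin variables to $s_1+s_2=2u$, so that
\begin{equation}
T=\frac{4^{-u}}{2\pi^2}\int_{\mathrm{Re}\,s_1=u}\frac{ds_1}{2\pi i}\,
\tau_1^{s_1}\tau_2^{s_2}\,(m_{\rm P}+m_{\rm T}).
\label{eq:Mellin}
\end{equation}
The two terms come from the two orthogonal parts of a conserved current. The poloidal part
is determined by the radial component. The toroidal part is tangent to the sphere and
divergence-free on it. Rotational invariance prevents the propagator from mixing them.

\paragraph{Poloidal part.}
The radial component of the current is
$2\pi^2r^3j_r=\Phi-\theta(1-y)\sum_nn\chi_n$, where the last term is the static quark. Its
Mellin transform is
\begin{equation}
\int_0^\infty\!dy\,y^{s-1}\,2\pi^2r^3j_r=
-\sum_{n\ge2}\frac{n}{(n+1-s)(n-1+s)}\left[\frac{n^2-1}{s}+\mathcal D\right]\chi_n .
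\label{eq:radial}
\end{equation}
For a harmonic $Y$ of degree $n-1$, conservation completes a radial mode to
\[
r^{-3-s}\left[\hat z-\frac{s}{n^2-1}\nabla_\Omega\right]Y .
\]
On conserved currents, contraction with $z_\mu$ commutes with $(-\partial^2)^{-1-u}$. We
can therefore apply Eq.~\eqref{eq:eig} to $z\cdot j$, with $l=n-1$ and $p=2+s_1$. The mode
is multiplied by $4^{-u}G_n(s_1)G_n(s_2)/[n^2-(1+s_2)^2]$, and its exponent $s_1$ becomes
$-2-s_2$. Its overlap with the mode of loop 2 supplies the factor
\[
1-\frac{s_2(2+s_2)}{n^2-1}=\frac{n^2-(1+s_2)^2}{n^2-1}.
\]
Together with Eqs.~\eqref{eq:overlap} and \eqref{eq:radial} this yields
\begin{equation}
m_{\rm P}=\sum_{n\ge2}(-1)^{n-1}n^2\left[\frac{n^2-1}{s_1s_2}+1\right]
\prod_{i=1,2}\frac{G_n(s_i)}{(n+1-s_i)(n-1+s_i)} .
\label{eq:mP}
\end{equation}

\paragraph{Toroidal part.}
Along the tangent vectors $\hat z\,i_b$, the components of $2\pi^2r^3j$ are
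$V_b=-\Phi\,i_b$. Let $P$ be one term in the expansion of $\Phi$, homogeneous of degree
$\nu=n-1$ or $\nu=-n-1$. It obeys the Weyl equation $\partial_\mu P\,\bar e_\mu=0$, which
on the sphere reads $(\nabla_bP)\,i_b=\nu P$. The gradient part of $V_b$ is thus
$\nu\nabla_bP/(n^2-1)$, and it vanishes for $\nu=0$.

The remainder $V^{\rm T}$ has overlap $[3-\nu^2/(n^2-1)]\langle P,P\rangle$. By
Eq.~\eqref{eq:phiover} this equals $(-1)^{n-1}n(n+2)$ for the inner terms and
$(-1)^{n-1}n(n-2)$ for the outer terms with $n\ge2$. The outer term with $n=1$ is zero,
and all mixed overlaps vanish.

To apply Eq.~\eqref{eq:eig} we need the degree of the Cartesian components of $V^{\rm T}$.
The Weyl equation implies $\partial^2(P\bar e_\mu z)=4\partial_\mu P$, and also
$\partial^2(z_\mu P)=2\partial_\mu P$. Hence $rV_\mu^{\rm T}$ is a harmonic function of
degree $\nu+1$ plus a multiple of $r^2\partial_\mu P$. On the sphere, $\partial_\mu P$ is
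orthogonal both to $V^{\rm T}_\mu$ and to that harmonic function, so the multiple is zero.
Thus $l=n$ for the inner terms and $l=n-2$ for the outer terms.

For $p=3+s_1$, the factor in Eq.~\eqref{eq:eig} is
$4^{-u}\prod_iG_l(s_i)/(l+1+s_i)$. The radial Mellin transforms are $1/(n-1+s)$ for the
inner terms and $1/(n+1-s)$ for the outer ones. Shifting $n\to n+2$ in the latter, we find
\begin{equation}
m_{\rm T}=\sum_{n\ge1}(-1)^{n-1}n(n+2)\prod_i\frac{G_n(s_i)}{n+1+s_i}
\left[\prod_i\frac1{n-1+s_i}+\prod_i\frac1{n+3-s_i}\right].
\label{eq:mT}
\end{equation}

\paragraph{Spectral density.}
Using $\tau^{s-3}=\int_0^\infty d\omega\,e^{-\omega\tau}\omega^{2-s}/\Gamma(3-s)$ in both
variables, Eq.~\eqref{eq:Mellin} leads to Eq.~\eqref{eq:w} with
\begin{equation}
R(x,u)=\int\frac{ds_1}{2\pi i}\,
\frac{4\,x^{-s_2}\,(m_{\rm P}+m_{\rm T})}{\Gamma(3-s_1)\,\Gamma(3-s_2)} .
\end{equation}
For $x<1$ we close the contour to the right. Simple poles at $s_1=3,4,\dots$ are removed
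by $1/\Gamma(3-s_1)$. Four types of pole remain.
\begin{enumerate}
\item At $s_2=0$, every term of $m_{\rm P}$ and the $n=1$ term of $m_{\rm T}$ contribute.
This gives Eq.~\eqref{eq:h0}.
\item At $s_2=1-n$ with $n\ge2$, the residue of $m_{\rm P}+m_{\rm T}$ in $s_2$ is
\[
(-1)^{n-1}\frac{\Gamma(n)\Gamma(1-u)}{\Gamma(n+u)}\,\frac{n}{8(n-1+u)}
\left[-\frac{2}{n-1+2u}+\frac{n+2}{n+u}\right].
\]
The bracket equals $(n+1)(n-2+2u)/[(n+u)(n-1+2u)]$. This gives Eq.~\eqref{eq:hk} with
$k=n-1$.
\item At $s_1=2$, only the $n=1$ term of $m_{\rm T}$ is singular. The coefficient of
$(2-s_1)^{-1}$ is $-3\Gamma(1-u)/[8(3-u)\Gamma(1+u)]$. This gives Eq.~\eqref{eq:g2}.
\item At $s_1=k\ge3$ there are double poles, from $n=k-1$ in $m_{\rm P}$ and $n=k-3$ in
$m_{\rm T}$. The coefficient of $(k-s_1)^{-2}$ is
\[
\frac{(-1)^{k+1}(k-1)\,\Gamma(k-1-u)}{4\,\Gamma(k)\,\Gamma(u)\,(k-u)(k-2u)}
\big[2(k-1-u)+(k-3)(k-2u)\big].
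\]
The bracket equals $(k-2)(k+1-2u)$. Since
$1/\Gamma(3-s_1)\simeq(-1)^{k-3}(k-3)!\,(k-s_1)$, this gives Eq.~\eqref{eq:gk}.
\end{enumerate}
This completes the derivation of Eq.~\eqref{eq:R}.

\subsection{The four-loop coefficient}\label{sec:4loop}

The expansion of Appendix~\ref{app:exp} gives $R(x,u)=\zeta_2-1+u\,R_1(x)+O(u^2)$, with
\begin{align}
R_1(x)={}&\frac32\zeta_3+\zeta_2-\frac{15}4-\frac x2
+x^2\left(\frac{\ln x}{24}-\frac{35}{288}\right)\nonumber\\
&+\sum_{k\ge3}\frac{x^k}{k^3}\left[\frac1{(k-2)(k+1)}+\frac1{(k-1)(k+2)}\right],
\label{eq:R1}\\
R_1(1)={}&\frac{\zeta_3}2+\zeta_2-\frac{227}{72}=-0.9068 .
\end{align}

It remains to convert to the $\overline{\rm MS}$ scheme, for which we use the standard
large-$\beta_0$ formula \cite{PMP,BG}. Consider a one-loop diagram in $d=4-2\eps$
dimensions with gluon propagator $1/(k^2)^{1+u-\eps}$, and write its pole at $u=0$ as
$a\,P(\eps)/[u\,\Gamma(2-\eps)]$. The renormalised sum over bubble chains is the Borel
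integral of the four-dimensional result, with its pole subtracted, plus
\begin{equation}
\frac1{\beta_0}\int_{-\beta_0a}^0\frac{d\eps}{\eps}\,\big[P(\eps)N(\eps)-P(0)\big],
\label{eq:PMP}
\end{equation}
where
\[
N(\eps)=\frac{\Gamma(4-2\eps)}{6\,\Gamma(1+\eps)\Gamma(2-\eps)^3}
=1-\tfrac23\eps-\eps^2+\dots
\]

We define the evanescent operators as in \cite{BJW}. The colour-rearranged operator
reduces to the original one, and between chiral projectors
\begin{equation}
\gamma_\mu\gamma_\nu\gamma_\rho\otimes\gamma^\mu\gamma^\nu\gamma^\rho\to
f\,\gamma_\mu\otimes\gamma^\mu,\qquad f=16-4\eps .
\end{equation}
The ultraviolet poles of the gluon exchanges between the two bilinears follow from angular
averages. They are $d-2$ for heavy-heavy exchange, $1$ for each of the two heavy-light
exchanges and $-f/d$ for light-light exchange. Therefore
\begin{equation}
P=c_N\left(d-\frac fd\right)=c_N\left(-3\eps-\frac{\eps^2}2+\dots\right),\qquad
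w_{\rm UV}=-c_N\left(3a+\frac34\beta_0a^2+\dots\right).
\end{equation}

At order $a^2$ the number of flavours enters only through the gluon self-energy, so the
bubble chain contains all of the $n_l$ dependence. The remaining logarithm is fixed by
Eq.~\eqref{eq:RG}. With $L=\ln(\mu^2/4\Lb^2)$, Eq.~\eqref{eq:SR} becomes
\begin{equation}
\boxed{\begin{aligned}
B_l(\mu)={}&1-c_N\left(\frac{4\pi^2}3-5\right)a
+\left(\kappa-\frac{\bar\gamma}2L\right)a^2\\
&-c_N\beta_0\left[\left(\frac{4\pi^2}3-8\right)L
+4\zeta_3+\frac{32\pi^2}9-\frac{1361}{36}\right]a^2+O(a^3).
\end{aligned}}
\label{eq:Bl}
\end{equation}
The constant in the square bracket is $2.0946$. The number $\kappa$ is independent of
$n_l$, $\mu$ and $\Lb$. We have not computed it.

The calculation passes five checks.
\begin{enumerate}
\item The term of order $a$, including its independence of $x$, agrees with the three-loop
result of \cite{GKMP,KLR}.
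\item The $\beta_0$ part of the scale dependence of Eq.~\eqref{eq:Bl} reproduces the term
$-2\beta_0$ in Eq.~\eqref{eq:RG}.
\item Symmetry under $\omega_1\leftrightarrow\omega_2$ and smoothness on the diagonal
require $\partial_xR(1,u)=-uR(1,u)$. At order $u$ this says $R_1'(1)=1-\zeta_2$, which
Eq.~\eqref{eq:R1} satisfies exactly. At order $u^2$ it determines the $x$-independent term
of $R_1$ from $h_{k\ge1}$ and $g_k$ alone. The sum is $-0.302$, in agreement with
$\frac32\zeta_3+\zeta_2-\frac{15}4$.
\item The coefficient $h_0$ has the poles $\frac38\Gamma(1-u)$ at $u=1$ and
$-1/[3(\frac32-u)]$ at $u=\frac32$. They cancel against those of $g_2$ and $g_3$,
respectively. The first infrared renormalon lies at $u=2$ and is proportional to
$1/(\omega_1^2\omega_2^2)$, as expected from the gluon condensate.
\item The same scheme reproduces the $\beta_0$ terms of Eq.~\eqref{eq:K}; see
Appendix~\ref{app:match}. Our evanescent operators are thus compatible with those of
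\cite{GMP18} for these terms.
\end{enumerate}
The new term is also insensitive to the form of the sum rule. A finite-energy sum rule
over the square $\omega_{1,2}<\omega_c$, with $\Lb=\frac34\omega_c$, replaces $R_1(1)$ by
\[
3\int_0^1dx\,x^2R_1(x)-2(\zeta_2-1)\left(\ln\tfrac43-\tfrac16\right)=-0.903 .
\]

\subsection{The bag parameter at the $b$ mass}

\paragraph{Static limit.}
We evaluate Eq.~\eqref{eq:Bl} at $\mu_0=1.5\GeV$, with $n_l=3$ and
$\Lb=(0.6\pm0.1)\GeV$ for the $B_s$. The strange mass adds $-0.013$ \cite{King}. The
condensate terms are small \cite{MPP,GKMP,King}, and we take $-0.005$ for them. For both
we double the uncertainties of \cite{King}, to $0.006$ and $0.010$. Then
\begin{equation}
B_l(\mu_0)=1-0.0758_{\,a}-0.0119_{\,a^2}-0.013_{\,m_s}-0.005_{\,\rm cond}=0.894\pm0.035 .
\end{equation}
Varying $\mu_0$ between 1 and $2\GeV$ gives $^{+0.006}_{-0.009}$, compared with
$^{+0.014}_{-0.029}$ at the previous order \cite{King}. The range of $\Lb$ gives
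$\pm0.006$. We keep the intrinsic sum rule uncertainty of $\pm0.020$ from
\cite{KLR,King}.

We also allow $\kappa=0\pm30$, which contributes $\pm0.023$. This range is an estimate. In
Eq.~\eqref{eq:K}, the two-loop terms without $\beta_0$ are 7.5 and 18 times the one-loop
coefficients in magnitude. Applying the larger factor to the low-scale one-loop
coefficient $8c_N(\zeta_2-1)=1.72$ gives 31. For comparison, \cite{GMP18} quotes a range
of $\pm20$ for the unknown four-loop coefficient.

Since $K_p$ starts at order $a$, the three-loop value of $B_p$ suffices. In the convention
of \cite{GMP18}, with the logarithm restored from \cite{KLR}, it is
\begin{equation}
B_p(\mu_0)=1+\tfrac23a\left(\tfrac{4\pi^2}3-\tfrac{41}3-4L\right)=0.957\pm0.10 .
\end{equation}
The wide error covers scheme dependence, $m_s$ effects and condensates.

To evolve $B_l$ we write $B_l=(1-a-\frac14\beta_0a^2)\bar B_l$, which factors out
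$w_{\rm UV}$. Then $\bar B_l$ is continuous at the charm threshold to this order, and
\[
\bar B_l(\mu)=\bar B_l(\mu_0)\left[1+\frac{\bar\gamma}{2\beta_0}
\big(a(\mu)-a(\mu_0)\big)\right].
\]
The evolution of $B_p$ is $B_p\propto a^{8/(3\beta_0)}$.

\paragraph{Power corrections.}
Write Eq.~\eqref{eq:HQE} for $Q=b$ and $Q=c$ and eliminate $\Delta_1$. With
$\varrho=m_c/m_b=0.349$,
\begin{equation}
B_1^{(b)}(m_b)=\cB_b+\varrho\,\big[B_1^{(c)}(m_c)-\cB_c\big]
-\varrho(1-\varrho)\frac{\Delta_2}{m_c^2}+\dots
\label{eq:interp}
\end{equation}
This removes the $1/m_b$ term, up to its logarithmic mass dependence, and reduces the
weight of the sum rule input. It also cancels the renormalon of the matching coefficients
at $u=\frac12$. In $\cB_b-\varrho\,\cB_c$ their Borel transform is multiplied by
$m_b^{-2u}-\varrho\,m_c^{-2u}$, which vanishes at that point.

To make this cancellation happen order by order, we expand $K_{l,p}$ for both quarks in
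the same four-flavour coupling at $\mu_m=3\GeV$. That is, we substitute
$a(m_Q)=a+\frac{25}3a^2\ln(\mu_m^2/m_Q^2)$ in Eq.~\eqref{eq:K}. The results are
\begin{center}
\begin{tabular}{cccccc}
\toprule
$Q$ & $K_l$ & $K_p$ & $B_l(m_Q)$ & $B_p(m_Q)$ & $\cB_Q$\\
\midrule
$c$ & 0.7752 & 0.1292 & 0.8953 & 0.9388 & 0.8152\\
$b$ & 0.8290 & 0.1052 & 0.8994 & 0.8186 & 0.8317\\
\bottomrule
\end{tabular}
\end{center}

Black et al.\ \cite{Black} find $B_1(3\GeV)=0.7673(123)$ for a neutral meson made of a
charm and a strange quark at their physical masses. We take this value to be in the NDR
scheme of \cite{BJW}. Two-loop running multiplies it by $1.0544$, giving
$B_1^{(c)}(m_c)=0.809(13)$. It agrees with the leading-power value $\cB_c=0.815$, so we
see no sign of a large power correction even for charm.

Equation~\eqref{eq:interp} now gives $B_1^{(b)}(m_b)=0.8295$. Running to $\bar m_b$
multiplies this by $1.0093$:
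\begin{equation}
B_1^s(\bar m_b)=0.837\pm0.026 .
\end{equation}
The derivatives of this result with respect to $B_l(\mu_0)$, $B_p(\mu_0)$ and the lattice
input are $0.57$, $0.046$ and $0.37$. The uncertainties in Table~\ref{tab:err} are added
in quadrature.

\begin{table}[ht]
\centering
\begin{tabular}{lc}
\toprule
Source & $\delta B_1^s$\\
\midrule
Four-loop constant, $\kappa=0\pm30$ & 0.013\\
Intrinsic sum rule uncertainty & 0.011\\
Matching beyond two loops & 0.010\\
$1/m_Q^2$ terms & 0.010\\
Condensates and $m_s$ & 0.007\\
$\mu_0$ and $\Lb$ & 0.006\\
$B_p$ & 0.005\\
Lattice input & 0.005\\
$\varrho$ and logarithms in $\Delta_1$ & 0.005\\
\bottomrule
\end{tabular}
\caption{Uncertainties of $B_1^s(\bar m_b)$.}\label{tab:err}
\end{table}

Three entries need comment.
\begin{itemize}
\item \emph{Matching.} We assign the full size of the two-loop term in
Eq.~\eqref{eq:interp}. Choosing $\mu_m=2$ or $6\GeV$, or $\mu_m=m_Q$ separately for each
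quark, changes the result by at most $0.005$.
\item \emph{$1/m_Q^2$ terms.} Since $B_1-1$ vanishes at large $N_c$, we estimate
$\Delta_2=\pm\Lb^2/N_c$.
\item \emph{Logarithms in $\Delta_1$.} We vary $\varrho$ by $\pm0.13$, which includes the
$\overline{\rm MS}$ mass ratio $0.22$. This variation multiplies a charm power correction
that is zero within about $0.04$.
\end{itemize}
A future calculation of $\kappa$ will shift $B_1^s$ by $4.4\times10^{-4}\,\kappa$.
Doubling its assumed range would raise the total error to $0.034$.

\subsection{Averages and mass differences}

For $B_d$ we use $B_1^s/B_1^d=0.987^{+0.007}_{-0.009}$ \cite{King}, which gives
$B_1^d=0.848\pm0.027$. To form averages we first combine our bag parameters with those of
HPQCD and multiply by $f_{B_q}^2$. We then average with the FLAG $2{+}1$ value of
$f_{B_q}^2B_1^q$. With the old sum rule values, this procedure reproduces the results
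$0.0452(14)\GeV^2$ and $0.0305(11)\GeV^2$ of \cite{DKLR}. With the new ones,
\begin{equation}
f_{B_s}^2B_1^s=(0.0448\pm0.0011)\GeV^2,\qquad
f_B^2B_1^d=(0.0305\pm0.0009)\GeV^2 .
\end{equation}
The relative errors are 2.5\% and 2.8\%. The $B_s$ average has $\chi^2=3.4$ for two
degrees of freedom, against $3.3$ before, driven by the high FLAG value. We do not rescale
the errors.

Equation~\eqref{eq:DM}, with the same short-distance accuracy as in \cite{DKLR}, yields
\begin{align}
\Delta M_s^{\rm SM}&=(18.01\pm0.45_{\rm had}\pm0.14_{m_t,\hat\eta_B})
\left(\frac{|V_{tb}V_{ts}|}{0.0415}\right)^2\ips,\label{eq:DMs}\\
\Delta M_d^{\rm SM}&=(0.518\pm0.015_{\rm had}\pm0.004_{m_t,\hat\eta_B})
\left(\frac{|V_{tb}V_{td}|}{0.0086}\right)^2\ips .
\end{align}
Equation~\eqref{eq:2026} follows from Eq.~\eqref{eq:2024} by rescaling the central values
and exchanging the 2019 hadronic errors for ours in quadrature.

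A test for new physics should use CKM input that is independent of mixing. The inclusive
value $|V_{cb}|=(41.97\pm0.48)\times10^{-3}$ \cite{FG}, with
$|V_{tb}V_{ts}|=0.982\,|V_{cb}|$, gives
\begin{equation}
\Delta M_s^{\rm SM}=(17.77\pm0.62)\ips .
\label{eq:incl}
\end{equation}
With the same inputs the 2019 average gives $(17.94\pm0.71)\ips$. Conversely, if the SM is
assumed, Eq.~\eqref{eq:DMs} determines $|V_{tb}V_{ts}|=(41.2\pm0.5)\times10^{-3}$.

\section{$\Delta M_s$ interplay with flavour anomalies}\label{sec:NP}

Equation~\eqref{eq:incl} limits a positive new contribution to
$\Delta M_s^{\rm NP}/\Delta M_s^{\rm SM}<0.069$ at two standard deviations. The muon-only
benchmark of \cite{DKLR} has been disfavoured by the later measurements of $R_{K^{(*)}}$
\cite{LHCb}, so we leave the coefficient $\delta C_9=-\delta C_{10}$ free.

For a $Z'$ with real left-handed couplings and lepton coupling $\lambda$, Ref.~\cite{DKLR}
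gives
\begin{equation}
\frac{\Delta M_s^{\rm NP}}{\Delta M_s^{\rm SM}}
=\frac{G_F\,\alpha^2\,\eta^{6/23}}{2\sqrt2\,\pi^2R_{\rm loop}}\,(\delta C_9)^2\,
\frac{M_{Z'}^2}{\lambda^2},\qquad R_{\rm loop}=1.31\times10^{-3},
\end{equation}
where $\eta$ is the ratio of $\alpha_s$ at the mediator mass and at $m_b$. For the $S_3$
leptoquark, $M_{Z'}^2/\lambda^2$ is replaced by $5M_{S_3}^2/(64\pi^2)$. We take
$\alpha=1/133$, and $\eta^{6/23}=0.75$ and $0.71$ in the two models. Then
\begin{equation}
\frac{M_{Z'}}{\lambda}\lesssim\frac{2.3\TeV}{|\delta C_9|},\qquad
M_{S_3}\lesssim\frac{26\TeV}{|\delta C_9|}.
\end{equation}
At $\delta C_9=-0.45$ these limits are $5\TeV$ and $58\TeV$. The 2019 average gave about
$6\TeV$, and no leptoquark limit below the unitarity bound of $69\TeV$ \cite{DKLR}. This
gain comes from the CKM input. At fixed CKM input our smaller error is offset by the lower
central value, and the one-sided bounds hardly move.

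\section{Conclusions}\label{sec:concl}

We have obtained the non-factorisable spectral density of the $B$ mixing sum rule to all
orders at large $\beta_0$. Its first infrared renormalon is at $u=2$. Its expansion gives
the flavour-dependent part of the four-loop coefficient in closed form. With the two-loop
matching and the lattice result at the charm mass, we find
\[
B_1^s(\bar m_b)=0.837\pm0.026,\qquad
\Delta M_s^{\rm SM}=(18.01\pm0.47)\left(\frac{|V_{tb}V_{ts}|}{0.0415}\right)^2\ips .
\]
This is the most precise individual determination of $B_1^s$ that we know of, and it is at
the 3\% level that \cite{DKLR} set as a goal for sum rules. The averaged hadronic
uncertainties of $\Delta M_s$ and $\Delta M_d$ decrease by about a fifth.

The four-loop calculation is not complete. The constant $\kappa$ is now the largest single
uncertainty of $B_1^s$, and computing it is the natural next step. A lattice result at a
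second heavy quark mass would determine $\Delta_2$ and test the interpolation.

\appendix

\section{Input parameters}

\begin{center}
\begin{tabular}{ll}
\toprule
Quantity & Value\\
\midrule
$G_F$, $M_W$ & $1.16638\times10^{-5}\GeV^{-2}$, $80.369\GeV$\\
$\bar m_t$, $S_0(x_t)$, $\hat\eta_B$ & $162.8(5)\GeV$, $2.307$, $0.837(5)$\\
$M_{B_s}$, $M_{B_d}$ & $5.3669\GeV$, $5.2797\GeV$\\
$m_c$, $m_b$ (pole), $\bar m_b$ & $1.67\GeV$, $4.78\GeV$, $4.18\GeV$\\
$f_{B_s}$, $f_B$ \cite{FLAG} & $230.3(1.3)$ MeV, $190.0(1.3)$ MeV\\
$B_1^s$, $B_1^d$ \cite{HPQCD} & $0.813(35)$, $0.806(40)$\\
$f_{B_q}(1.519\,B_1^q)^{1/2}$ for $q=s,d$ \cite{FLAG} & $274(8)$ MeV, $225(9)$ MeV\\
$\alpha_s^{(3)}$ at $1\GeV$, $1.5\GeV$, $m_c$, $2\GeV$ & 0.483, 0.3500, 0.3276, 0.2965\\
$\alpha_s^{(4)}$ at $m_c$, $2\GeV$, $3\GeV$, $m_b$, $6\GeV$
 & 0.3305, 0.3018, 0.2537, 0.2153, 0.2007\\
$\alpha_s^{(5)}$ at $\bar m_b$, $m_b$ & 0.2246, 0.2159\\
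\bottomrule
\end{tabular}
\end{center}
The couplings correspond to $\alpha_s(M_Z)=0.1180$ with four-loop running. In QCD we use
$B_1(\mu)\propto\alpha_s^{\,p}/(1+Ja)$ \cite{BJW}, with $(p,J)=(6/25,\,1.792)$ for four
flavours and $(6/23,\,1.627)$ for five.

\section{Expansion in $u$}\label{app:exp}

Split the sum in Eq.~\eqref{eq:h0} into its even and odd terms, $E_{\rm e}+E_{\rm o}$.
Each converges for $u>\frac12$ and is continued from there. Put $t=\frac12-u$.

For $n=2m$, the reflection formula turns the summand into
$-(-1)^m\pi F(m)/\sin\pi t$, where
\[
F(z)=\frac{z^2}{(z^2-t^2)\,\Gamma(1-t-z)\,\Gamma(1-t+z)} .
\]
The residues of $\pi F(z)/\sin\pi z$ at the integers and at $z=\pm t$ add up to zero.
Hence
\begin{equation}
E_{\rm e}=\frac{\pi^2(1-2u)}{4\cos^2(\pi u)\,\Gamma(2u)} .
\end{equation}

For $n=2j+1$, write $n^2/(n^2-4t^2)=1+4t^2/(n^2-4t^2)$. The first part telescopes, and
\begin{equation}
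E_{\rm o}=\frac{\Gamma(1-u)}{\Gamma(1+u)}\left[-\frac{1-u}{1-2u}
+\frac{(1-2u)^2}{4}\,\Sigma\right],\qquad
\Sigma=\sum_{j\ge1}\frac{(1-u)_j/(1+u)_j}{p_j+u(1-u)},
\end{equation}
where $p_j=j(j+1)$. The ratio of Pochhammer symbols is $e^{-2uH_j}+O(u^3)$, with $H_j$ the
harmonic numbers. We need the sums
\begin{gather*}
\sum\frac1{p_j}=1,\qquad \sum\frac1{p_j^2}=2\zeta_2-3,\qquad
\sum\frac1{p_j^3}=10-6\zeta_2,\\
\sum\frac{H_j}{p_j}=\zeta_2,\qquad \sum\frac{H_j^2}{p_j}=3\zeta_3,\qquad
\sum\frac{H_j}{p_j^2}=3\zeta_3-2\zeta_2 .
\end{gather*}
They give $\Sigma=1+(3-4\zeta_2)u+(12\zeta_3-8\zeta_2+7)u^2+O(u^3)$. The bracket in
Eq.~\eqref{eq:h0} is then
\[
\frac{\Gamma(1-u)}{\Gamma(1+u)}\left[(2\zeta_2-2)\,u
+\left(3\zeta_3-4\zeta_2-\tfrac32\right)u^2+O(u^3)\right].
\]
Since $\Gamma(1-u)/[\Gamma(1+u)\Gamma(1-2u)]=1+O(u^2)$, we have up to terms of order $u^2$
\begin{gather*}
h_0=\zeta_2-1+\left(\tfrac32\zeta_3+\zeta_2-\tfrac{15}4\right)u,\qquad h_1=-\tfrac u2,\\
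h_2=\tfrac1{48}\left(1-\tfrac43u\right),\qquad g_2=-\tfrac1{48}\left(1+\tfrac92u\right),\\
h_k=\frac{u}{k^3(k-2)(k+1)},\qquad g_k=\frac{u}{k^3(k-1)(k+2)}\qquad(k\ge3).
\end{gather*}
This is Eq.~\eqref{eq:R1}. By partial fractions, the sum in that equation equals
$\frac{39}{32}-\zeta_3$ at $x=1$, and its derivative there equals
$\frac{245}{144}-\zeta_2$.

\section{Matching at large $\beta_0$}\label{app:match}

Take the heavy quarks on shell with momenta $\pm v$, so that $m_Q=1$, and the light quarks
with zero momentum. The light-light diagram is scaleless. The others reduce to
\[
\int\frac{d^dk}{i\pi^{d/2}}\frac{1}{(-k^2-2v\cdot k)^{n_1}(-k^2)^{n_2}}
=\frac{\Gamma(d-n_1-2n_2)\,\Gamma(n_1+n_2-d/2)}{\Gamma(n_1)\,\Gamma(d-n_1-n_2)} .
\]
Let $\sigma=2-\eps-u$ and $I=\Gamma(1-2u)\Gamma(u)/\Gamma(1+\sigma)$. Without their colour
factors, the heavy-light and heavy-heavy exchanges are
\begin{align*}
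{\rm HL}&=-aI\left[\sigma-\tfrac12\gamma_\alpha\gamma_\beta\otimes\gamma^\beta\gamma^\alpha
+u\,\gamma_\alpha\slashed v\otimes\slashed v\gamma^\alpha\right],\\
{\rm HH}&=aI\left[-2\sigma(\sigma-1+2u)+(1-2u)\left(
-\tfrac12\gamma_\beta\gamma_\alpha\otimes\gamma^\beta\gamma^\alpha
+u\,\slashed v\gamma^\alpha\otimes\slashed v\gamma_\alpha\right)\right].
\end{align*}
Each factor stands next to the spinor of the corresponding line.

In four dimensions the three types of diagram contribute as follows, in units of $aI$.
\begin{itemize}
\item HH gives $-6(1-u)(2-u)\,O_l$, with colour factor $c_N$.
\item The two HL exchanges between different bilinears give $8u\,O_p$, with colour factor
$-(N_c+1)/(2N_c)$.
\item The corrections within each bilinear, after division by $C_J^2$, give
$-8u\,(\frac34O_l+O_p)$, with colour factor $C_F$.
\end{itemize}
The Borel transforms for $N_c=3$ are therefore
\begin{equation}
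K_l:\ -\frac{2(1-u)(2-u)+8u}{u}\,\mathcal G(u),\qquad K_p:\ 6\,\mathcal G(u),
\end{equation}
where
\[
\mathcal G(u)=\left(\frac{e^{5/3}\mu^2}{m_Q^2}\right)^{u}
\frac{\Gamma(1-2u)\,\Gamma(1+u)}{\Gamma(3-u)} .
\]
Only $K_l$ has a pole at $u=0$. Its $d$-dimensional residue is
$P=c_N(-d^2+12d-8-3f)/d$, so that $PN=c_N(-6+2\eps+\frac{16}3\eps^2+\dots)$. Adding
Eq.~\eqref{eq:PMP} at $\mu=m_Q$ gives
\begin{equation}
K_l=1-\frac{20}3a-\left(\frac{49}3+\frac{2\pi^2}3\right)\beta_0a^2+\dots,\qquad
K_p=3a+\frac{19}2\beta_0a^2+\dots,
\end{equation}
in agreement with Eq.~\eqref{eq:K}.

\begin{thebibliography}{99}
\bibitem{HFLAV} Heavy Flavor Averaging Group, averages as quoted in \cite{Black}.
\bibitem{DKLR} L.~Di Luzio, M.~Kirk, A.~Lenz and T.~Rauh, arXiv:1909.11087.
\bibitem{FNAL} A.~Bazavov et al.\ (Fermilab Lattice and MILC), arXiv:1602.03560.
\bibitem{FLAG} S.~Aoki et al.\ (FLAG), arXiv:1902.08191.
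\bibitem{HPQCD} R.~J.~Dowdall et al.\ (HPQCD), arXiv:1907.01025.
\bibitem{KLR} M.~Kirk, A.~Lenz and T.~Rauh, arXiv:1711.02100.
\bibitem{King} D.~King, A.~Lenz and T.~Rauh, arXiv:1904.00940.
\bibitem{Albrecht} J.~Albrecht, F.~Bernlochner, A.~Lenz and A.~Rusov, arXiv:2402.04224.
\bibitem{GKMP} A.~G.~Grozin, R.~Klein, T.~Mannel and A.~A.~Pivovarov, arXiv:1606.06054.
\bibitem{GMP17} A.~G.~Grozin, T.~Mannel and A.~A.~Pivovarov, arXiv:1706.05910.
\bibitem{GMP18} A.~G.~Grozin, T.~Mannel and A.~A.~Pivovarov, arXiv:1806.00253.
\bibitem{Grozin26} A.~G.~Grozin, arXiv:2603.18711.
\bibitem{Black} M.~Black, R.~V.~Harlander, J.~T.~Kohnen, F.~Lange, A.~Rago, A.~Shindler
and O.~Witzel, arXiv:2603.28517.
\bibitem{Becirevic} D.~Be\'cirevi\'c, V.~Gim\'enez, G.~Martinelli, M.~Papinutto and
J.~Reyes, hep-lat/0110091.
\bibitem{BJW} A.~J.~Buras, M.~Jamin and P.~H.~Weisz, Nucl.\ Phys.\ B347 (1990) 491.
\bibitem{Beneke} M.~Beneke, hep-ph/9807443.
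\bibitem{CKT} K.~G.~Chetyrkin, A.~L.~Kataev and F.~V.~Tkachov, Nucl.\ Phys.\ B174 (1980)
345.
\bibitem{PMP} A.~Palanques-Mestre and P.~Pascual, Commun.\ Math.\ Phys.\ 95 (1984) 277.
\bibitem{BG} D.~J.~Broadhurst and A.~G.~Grozin, hep-ph/9410240.
\bibitem{MPP} T.~Mannel, B.~D.~Pecjak and A.~A.~Pivovarov, hep-ph/0703244.
\bibitem{FG} G.~Finauri and P.~Gambino, arXiv:2310.20324.
\bibitem{LHCb} LHCb collaboration, arXiv:2212.09152.
\end{thebibliography}

\end{document}
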